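\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}
\usepackage[colorlinks]{hyperref}
\ytableausetup{centertableaux,boxsize=1.25em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Flag}{Fl}
\DeclareMathOperator{\init}{in}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\op}{{\langle}}
\newcommand{\cl}{{\rangle}}

\title{Block diagonal toric degenerations of flag varieties\\ from bracket matching}
\author{Claude}
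\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clarke and Mohammadi proved that the Pl\"ucker forms are a SAGBI basis of the Pl\"ucker algebra of the flag variety for every block diagonal matching field. We give a short proof. Matching brackets in the first two rows turns semi-standard tableaux of any shape into matching field tableaux with distinct monomials, and the theorem follows by counting dimensions. The only outside input is the classical straightening law.
\end{abstract}

\section{Introduction}\label{sec:intro}

A toric degeneration deforms a projective variety into a toric one, whose invariants can be read from a polytope. One way to find such a degeneration is to exhibit a SAGBI basis of the coordinate ring, that is, a set of generators whose initial monomials generate the whole initial algebra. For the flag variety $\Flag_n$, the Pl\"ucker forms have this property when the initial term of each minor is its diagonal term. This gives the Gelfand--Cetlin degeneration, see \cite{GL96,KM05} and \cite[Chapter~14]{MS05}.

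\smallskip

Other choices of initial terms are recorded by the matching fields of Sturmfels and Zelevinsky \cite{SZ93}. Mohammadi and Shaw \cite{MS19} introduced block diagonal matching fields and showed that those with two blocks give toric degenerations of $\Gr(3,n)$. Clarke and Mohammadi extended this to all Grassmannians \cite{CM20} and then to $\Flag_n$ \cite[Theorem~4.12 and Corollary~4.13]{CM21}. Their proof for $\Flag_n$ shows that the matching field ideal is generated by quadrics, computes its dimension in degree two by classifying two-column tableaux, and then passes from degree two to all degrees. Each of these steps builds on \cite{CM20}.

\smallskip

For Grassmannians, Higashitani and Ohsugi \cite{HO22} streamlined this argument by means of a quadratic Gr\"obner basis, again followed by a count in degree two. A second approach, developed in \cite{CHM22} for Grassmannians and in \cite{CMZ24} for partial flag varieties, joins the matching field polytope to the Gelfand--Cetlin polytope by a sequence of combinatorial mutations and controls the lattice points of its dilates. Both \cite{HO22} and \cite{CMZ24} also cover larger families of matching fields, which we do not treat.

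\smallskip

In this note we prove the theorem of \cite{CM21} by one construction that works in all degrees. We permute the first row of a semi-standard tableau according to a bracket matching, and then order each column as the matching field prescribes. On the level of monomials this only reverses some unmatched brackets, so it can be undone. Hence products of Pl\"ucker forms already supply as many initial monomials as there are semi-standard tableaux, and there is no room for others. We need neither the Grassmannian case, nor generators of the matching field ideal, nor polytopes.

\smallskip

The tools are classical. Reversing unmatched brackets is the operation behind the symmetric chains of Greene and Kleitman \cite{GK76} and the operators of Lascoux and Sch\"utzenberger \cite{LS81}, now known as crystal operators. Our use of it was suggested by the rotation invariance of the non-crossing basis for $\Gr(2,n)$, for which see \cite{PPS10} and the references there. Proving the SAGBI property by a dimension count is standard, and the comparison with semi-standard tableaux is made for two columns in \cite{CM20,CM21}. Our contribution is the map of Definition~\ref{def:star}.

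\smallskip

In \S\ref{sec:prelim} we fix notation. We construct the map in \S\ref{sec:tableaux} and deduce the main theorem, Theorem~\ref{thm:sagbi}, in \S\ref{sec:algebras}. In \S\ref{sec:ideals}, which is not needed for the main theorem, we also give a direct proof of quadratic generation.

\section{Preliminaries}\label{sec:prelim}

Let $\KK$ be any field, let $n\ge2$ and $0\le\ell\le n$, and write $[n]=\{1,\dots,n\}$. The \emph{blocks} are $\{1,\dots,\ell\}$ and $\{\ell+1,\dots,n\}$. We call their elements \emph{small} and \emph{large}, respectively.

\medskip

\noindent{\bf 2.1. Flag varieties.}
Let $X=(x_{ij})$ be an $n\times n$ matrix of variables. For $\varnothing\ne I\subsetneq[n]$, the \emph{Pl\"ucker form} $p_I$ is the minor of $X$ on the first $|I|$ rows and the columns $I$. The map $\varphi\colon\KK[P_I]\to\KK[x_{ij}]$ with $P_I\mapsto p_I$ has as its image the \emph{Pl\"ucker algebra} $\Ac_n$, and as its kernel the ideal $I_n$ of $\Flag_n$.

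\medskip

\noindent{\bf 2.2. Block diagonal matching fields.}
Give $x_{ij}$ the weight $m_{ij}$, where $M_\ell=(m_{ij})$ is the matrix of \cite{CM21}:
\[
m_{ij}=(i-1)(n+1-j)\quad\text{for } i\ne2,
\qquad
m_{2j}=\begin{cases}\ell+1-j&\text{if } j\le\ell,\\ n+\ell+1-j&\text{if } j>\ell.\end{cases}
\]
The \emph{initial form} $\init(f)$ of a non-zero $f\in\KK[x_{ij}]$ is the sum of its terms of least weight. Call $I=\{i_1<\dots<i_k\}$ \emph{mixed} if $k\ge2$ and $i_1\le\ell<i_2$. The \emph{block diagonal matching field} $B_\ell$ orders $I$ as $(i_2,i_1,i_3,\dots,i_k)$ if $I$ is mixed, and increasingly otherwise.\footnote{The displayed formula for $B_\ell$ in the arXiv version of \cite{CM21} also transposes sets with no small element. The weight matrix and the tableaux of that paper do not, and we follow these.} We recall why $M_\ell$ induces $B_\ell$.

\begin{lemma}\label{lem:initial}
If $B_\ell$ orders $I$ as $(c_1,\dots,c_k)$, then $\init(p_I)=\pm x_{1c_1}\cdots x_{kc_k}$.
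\end{lemma}

\begin{proof}
We may assume $k\ge2$. Let $\pm x_{1c_1}\cdots x_{kc_k}$ be any term of $p_I$ of least weight. For $r<s$ and $s\ge3$, the difference $m_{sj}-m_{rj}$ is strictly decreasing in $j$. So $c_r<c_s$, since otherwise exchanging $c_r$ and $c_s$ would lower the weight. Thus $c_s=i_s$ for $s\ge3$. The first row of $M_\ell$ is zero, so $c_2$ is whichever $j\in\{i_1,i_2\}$ has the smaller $m_{2j}$. This is $i_1$ exactly when $I$ is mixed.
\end{proof}

Let $\wb_\ell$ assign to $P_I$ the weight of $\init(p_I)$. Initial forms $\init_{\wb_\ell}$ in $\KK[P_I]$ again consist of the terms of least weight, and those of the elements of $I_n$ generate the ideal $\init_{\wb_\ell}(I_n)$. The \emph{matching field ideal} $J_\ell$ is the kernel of the monomial map $\phi_\ell\colon P_I\mapsto\init(p_I)$.

\medskip

\noindent{\bf 2.3. Tableaux.}
A \emph{tableau} $T$ is a filling of a Young diagram with at most $n-1$ rows by elements of $[n]$, with distinct entries in each column. Let $P^T$ be the product of the variables $P_I$ over the columns of $T$, regarded as sets, and put $p^T=\varphi(P^T)$. Let $\xb^T$ be the monomial with one factor $x_{ij}$ for each entry $j$ in row $i$. Knowing $\xb^T$ is the same as knowing each row of $T$ as a multiset.

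We call $T$ a \emph{matching field tableau} if each column is ordered by $B_\ell$. In that case $\init(p^T)=\pm\xb^T$ by Lemma~\ref{lem:initial}. We call $T$ \emph{semi-standard} if it increases strictly down columns and weakly along rows. A semi-standard tableau is determined by $\xb^T$.

Let $[\Ac_n]_\lambda$ be the span of the $p^T$ with $T$ of shape $\lambda$. It is the part of $\Ac_n$ of degree $\lambda_i$ in row $i$ of $X$ for all $i$. The classical straightening law \cite[\S14.2]{MS05} says that the $p^T$ with $T$ semi-standard span $\Ac_n$. Hence
\begin{equation}\label{eq:straightening}
\dim[\Ac_n]_\lambda\ \le\ \#\{\text{semi-standard tableaux of shape }\lambda\}.
\end{equation}

\section{Matching field tableaux}\label{sec:tableaux}

We encode the first two rows of a tableau by labelled brackets, ordered by
\[
\cl_1<\op_1<\cl_2<\op_2<\dots<\cl_n<\op_n .
\]
A word in these letters is \emph{sorted} if it weakly increases. Equivalently, its labels weakly increase, and $a<b$ for every adjacent pair $\op_a\,\cl_b$. The \emph{word of a tableau} $T$ is the sorted word with one letter $\op_a$ for each entry $a$ of the first row and one letter $\cl_b$ for each entry $b$ of the second row. It depends only on $\xb^T$. Equal letters correspond to their boxes from left to right.

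Brackets are \emph{matched} in the usual way: pair off an adjacent $\op\,\cl$, strike it out, and repeat as long as possible. The pairs do not depend on the order of these steps. Ignoring labels, the unmatched brackets read $\cl^{\,p}\op^{\,q}$ for some $p,q\ge0$. In a sorted word, every matched pair $\op_a,\cl_b$ has $a<b$.

\begin{lemma}\label{lem:brackets}
In a sorted word, reverse some unmatched brackets, keeping their labels, so that the unmatched positions read $\cl^{\,p'}\op^{\,q'}$ for some $p',q'\ge0$. Then the new word has the same matched pairs and is sorted.
\end{lemma}

\begin{proof}
The old pairs can be struck out as before, and what remains contains no $\op\,\cl$. So the matched pairs are the same. The labels have not changed, and an adjacent pair $\op_a\,\cl_b$ of the new word is matched, hence is an old pair and has $a<b$.
\end{proof}

Let $T$ be semi-standard. Write its word as $uv$, where $u$ has the small labels and $v$ the large ones, and match the brackets of $u$ and of $v$ separately. In $uv$, each $\cl$ comes after the $\op$ of the box above it. So every initial segment has at least as many $\op$ as $\cl$, and striking out pairs preserves this. Therefore the unmatched brackets read
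\begin{equation}\label{eq:before}
\op^{\,m+s}\ \text{ in } u,\qquad\quad \cl^{\,m}\op^{\,t}\ \text{ in } v,
\end{equation}
for some $m,s,t\ge0$.

\begin{definition}\label{def:star}
For $i=1,\dots,m$, join the $i$th unmatched bracket of $u$ to the $i$th unmatched bracket of $v$. The matched and the joined pairs together give each entry $b$ of the second row of $T$ its own \emph{partner} $a<b$ in the first row. The tableau $T^*$ is obtained from $T$ in two steps.
\begin{enumerate}
\item[(1)] Permute the first row so that each entry of the second row lies below its partner. The remaining entries fill the one-box columns in weakly increasing order.
\item[(2)] Exchange the top two entries in each of the $m$ columns holding a joined pair.
\end{enumerate}
\end{definition}

After step (1) the columns are still strictly increasing, because only the first row has changed and $a<b$ for partners. The mixed columns are exactly those holding a joined pair. Hence $T^*$ is a matching field tableau of the same shape as $T$.

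\begin{example}\label{ex:star}
For $n=6$ and $\ell=3$ we have
\[
T=\begin{ytableau}1&1&2&3&4\\3&4&5\\4&6\end{ytableau}
\ \xrightarrow{\ (1)\ }\
\begin{ytableau}2&1&4&1&3\\3&4&5\\4&6\end{ytableau}
\ \xrightarrow{\ (2)\ }\
\begin{ytableau}2&4&4&1&3\\3&1&5\\4&6\end{ytableau}=T^*.
\]
Here $m=1$ and the joined pair is $\op_1,\cl_4$. With matched pairs underlined and a bar between the blocks, the words of $T$ and $T^*$ are
\[
\op_1\ \op_1\ \underline{\op_2\ \cl_3}\ \op_3\ \Big|\ \cl_4\ \underline{\op_4\ \cl_5}
\qquad\text{and}\qquad
\cl_1\ \op_1\ \underline{\op_2\ \cl_3}\ \op_3\ \Big|\ \op_4\ \underline{\op_4\ \cl_5}\,.
\]
\end{example}

\begin{lemma}\label{lem:injective}
A semi-standard tableau $T$ is determined by the monomial $\xb^{T^*}$.
\end{lemma}

\begin{proof}
Step (1) does not change the word of $T$. Step (2) reverses the first $m$ unmatched brackets in each of $u$ and $v$. By \eqref{eq:before} and Lemma~\ref{lem:brackets}, the resulting words $u^*$ and $v^*$ are sorted and have the same unmatched positions as before, which now read
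\[
\cl^{\,m}\op^{\,s}\ \text{ in } u^*,\qquad\quad \op^{\,m+t}\ \text{ in } v^*.
\]
So $u^*v^*$ is the word of $T^*$, and $\xb^{T^*}$ determines $u^*$ and $v^*$. It also determines $m$, as the number of unmatched $\cl$ in $u^*$. Reversing the first $m$ unmatched brackets in each of $u^*$ and $v^*$ gives back $u$ and $v$, and hence the first two rows of $T$. The other rows of $T$ are those of $T^*$. They weakly increase, so they too are determined by $\xb^{T^*}$.
\end{proof}

\section{Matching field algebras}\label{sec:algebras}

We now count dimensions. We use the notion of SAGBI basis \cite{RS90} in the same form as \cite{CM21}.

\begin{definition}
Let $A_\ell$ be the algebra generated by the monomials $\init(p_I)$, and let $\init(\Ac_n)$ be the span of the initial forms of all non-zero elements of $\Ac_n$. The Pl\"ucker forms are a \emph{SAGBI basis} of $\Ac_n$ with respect to $M_\ell$ if the inclusion $A_\ell\subseteq\init(\Ac_n)$ is an equality.
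\end{definition}

\begin{theorem}[{\cite[Theorem~4.12]{CM21}}]\label{thm:sagbi}
For all $n$ and $\ell$, the Pl\"ucker forms are a SAGBI basis of $\Ac_n$ with respect to $M_\ell$.
\end{theorem}

\begin{proof}
Let $T$ run over the semi-standard tableaux. We have $\init(p^{T^*})=\pm\xb^{T^*}$, and these monomials are distinct by Lemma~\ref{lem:injective}. So they cannot cancel, and every non-trivial linear combination of the $p^{T^*}$ is non-zero, with
\begin{equation}\label{eq:nocancel}
\init\Big(\sum_T c_T\,p^{T^*}\Big)=\sum_{T\in E}\pm c_T\,\xb^{T^*}\ \in\ A_\ell .
\end{equation}
Here $E$ is the set of those $T$ that minimize the weight of $\xb^{T^*}$ subject to $c_T\ne0$. In particular, the $p^{T^*}$ are linearly independent. If $T$ has shape $\lambda$ then $p^{T^*}\in[\Ac_n]_\lambda$, so by \eqref{eq:straightening} they form a basis of $\Ac_n$. Thus \eqref{eq:nocancel} applies to every non-zero element of $\Ac_n$.
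\end{proof}

The passage from algebras to ideals is standard, see \cite[Theorem~11.4]{Stu96}. We include the argument, since $M_\ell$ is a weight rather than a term order.

\begin{corollary}[{\cite[Corollary~4.13]{CM21}}]\label{cor:toric}
We have $\init_{\wb_\ell}(I_n)=J_\ell$. Hence the Gr\"obner degeneration of $\Flag_n$ with respect to $\wb_\ell$ is toric.
\end{corollary}

\begin{proof}
If $F\in\KK[P_I]$ is homogeneous of weight $d$, then so is $\phi_\ell(F)$, and all terms of $\varphi(F)-\phi_\ell(F)$ have weight greater than $d$. This gives $\init_{\wb_\ell}(I_n)\subseteq J_\ell$ and shows that $J_\ell$ is homogeneous for the weight. Conversely, let $0\ne F\in J_\ell$ be homogeneous of weight $d$, and write $\varphi(F)=\sum c_T\,p^{T^*}$. All terms of $\varphi(F)$ have weight greater than $d$, so by \eqref{eq:nocancel} the same holds for each $P^{T^*}$ with $c_T\ne0$. Thus $F$ is the initial form of $F-\sum c_TP^{T^*}\in I_n$. Finally, $J_\ell$ is the kernel of a monomial map, so it is a prime binomial ideal.
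\end{proof}

\begin{remark}
The matrix $M_\ell$ entered only through Lemma~\ref{lem:initial}, so both results hold for every weight matrix inducing $B_\ell$. Since $T\mapsto T^*$ preserves shapes, we may also restrict to shapes whose column lengths lie in a given subset of $[n-1]$. This proves both results for all partial flag varieties, including the Grassmannians of \cite{MS19,CM20}.
\end{remark}

\section{Matching field ideals}\label{sec:ideals}

We have not used that $J_\ell$ is generated by quadrics, but this is of independent interest, so we prove it too. The sorting in the second step below is as in \cite[\S4]{HO22}.

\begin{theorem}[{\cite[Theorem~3.3]{CM21}}]
The ideal $J_\ell$ is generated by quadratic binomials.
\end{theorem}

\begin{proof}
Up to the signs of the variables, $J_\ell$ is spanned by the binomials $P^T-P^{T'}$, where $T$ and $T'$ are matching field tableaux with $\xb^T=\xb^{T'}$. We disregard the order of the columns. It suffices to make $T$ and $T'$ equal by \emph{swaps}, which replace two columns by two columns ordered by $B_\ell$ without changing the monomial.

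Order $[n]$ by $\ell+1\prec\dots\prec n\prec1\prec\dots\prec\ell$. A column $(c_1,\dots,c_k)$ with $k\ge2$ is ordered by $B_\ell$ exactly when
\[
c_1\prec c_2\qquad\text{and}\qquad\max(c_1,c_2)<c_3<\dots<c_k,
\]
where maxima refer to the usual order. Call $(c_1,c_2)$ its \emph{head}; a one-box column is its own head. A head $(c_1,c_2)$ may be replaced by any $\prec$-increasing pair whose maximum is no larger.

\smallskip

\textbf{Step 1. Making the heads agree.}
Suppose that the common word of $T$ and $T'$ has an adjacent pair $\op_a\,\cl_b$ with $a$ and $b$ in the same block. If $(a,b)$ is not a head in $T$, take a column $C$ with head $(a,d)$ or $(a)$, and a column with head $(c,b)$. No entry of the first two rows lies strictly between $a$ and $b$, so $c\preceq a\prec b\preceq d$, where $d$ is omitted if $C=(a)$. If $C=(a)$ or $c\le a$, exchange $a$ and $c$. Otherwise $c$ is large and $a,b,d$ are small, and we exchange $b$ and $d$. Either way this is a swap that creates the head $(a,b)$. Do the same in $T'$ and set aside one column with this head in each tableau. The remaining columns again have a common word, and we repeat.

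When no such pair is left, every remaining column is mixed or has one box. As long as a large entry in a one-box column is less than the top entry of a mixed column, exchange the two. Then the mixed columns hold the least of the large entries of the first row, so the one-box columns of $T$ and $T'$ agree. The second entries of the mixed columns can be permuted freely by swaps, so all heads can be made to agree.

\smallskip

\textbf{Step 2. Sorting the other rows.}
Set aside the one-box columns. List all other columns of $T$ and $T'$ so that the heads appear in the same order, with weakly increasing maxima. Read empty boxes as $\infty$. Given two adjacent columns, put the lesser entry on the left and the greater on the right in every row from the third on. By the ordering of the heads, this is a swap. Finitely many such swaps sort all these rows, and then $T=T'$.
\end{proof}

\end{document}
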